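\documentclass[aps,pra,onecolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Rigorous Fixed-Node Bounds on the Energy of a Resonant BEC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the gas-like state of $N$ harmonically trapped bosons with contact interactions. On resonance, the hyperspherical lowest-order constrained variational (H-LOCV) approximation assigns this state an energy $2.52N^{1/3}\hbar\omega$ per particle. We prove that the nodal surface of the H-LOCV wave function admits a state below $1.48N^{1/3}\hbar\omega$. We then define the energy $E_0$ of the gas by a fixed-node max-min principle with no adjustable parameter. This definition is exact for two atoms and reproduces the universal terms of the dilute limit. On resonance we prove that $E_0/(N^{4/3}\hbar\omega)$ converges to a constant $\gamma$, with $1.02<\gamma<1.98$. The upper bound holds for every position of the node, and neither bound truncates a cluster expansion. We also obtain the contact bound $C_2/N<35.4N^{1/6}\sqrt{m\omega/\hbar}$.
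\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) can be brought to infinite scattering length $a$ and observed there long enough to settle into a quasi-steady state \cite{Makotyn,Klauss,Eigen}. The energy of such a resonant gas is hard to compute, and even hard to define. The zero-range Hamiltonian is unbounded below \cite{Thomas}, and once a three-body force is added its ground state is a liquid \cite{Carlson}. The gas is a highly excited state, usually recognized by a single node in the relative wave function of each pair.

Many estimates of its energy exist. For the uniform gas they come from variational and renormalization-group theories \cite{Song,Lee,Stoof}, from the lowest-order constrained variational (LOCV) method \cite{Cowell}, and from Monte Carlo integration of a Jastrow function cut off at a prescribed node \cite{Rossi}. For the trapped gas, Ding and Greene used a renormalized scattering length \cite{Ding}. Sze, Sykes, Blume, and Bohn \cite{Sze} developed a hyperspherical LOCV (H-LOCV) method and found, at large $N$,
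\begin{equation}
E/N\approx2.52\,N^{1/3}\hbar\omega,\qquad C_2/N\approx16.1\,N^{1/6}\sqrt{m\omega/\hbar}.
\label{eq:hlocv}
\end{equation}
Their method was later applied to the preparation of a resonant BEC \cite{SzeBohn}. These estimates differ by more than a factor of two, and to our knowledge none has a controlled error. In particular, LOCV does not give an upper bound \cite{Kalas}. Accurate spectra are available for three and four atoms \cite{Blume}, while the sharp theorems on many-atom gases concern repulsive forces at low density \cite{Dyson,LY,Basti}.

In this article we keep the Hamiltonian and the single-node criterion of Ref.~\cite{Sze}, and replace its approximations by inequalities. We first show that Eq.~(\ref{eq:hlocv}) lies at least $70\%$ above the fixed-node energy of its own wave function. We then let a max-min principle place the node. For the resulting energy we prove the $N^{4/3}$ law and determine its coefficient to within a factor of two.

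Fixed nodes are a familiar way to select the upper branch of a resonant gas \cite{Pilati,Chang,Rossi}, and it is known that a misplaced node gives different nodal regions different energies \cite{Foulkes}. Like those treatments, ours rests on a definition of the gas-like state. Our upper bounds also constrain exact eigenstates, independently of that definition.

Section II sets up the nodal regions and the max-min principle. Section III constructs the trial functions. The results are collected and compared with earlier work in Sec.~IV, and Sec.~V lists open questions. The appendices complete the proofs.

\section{Formalism: Nodes and Energies}

We set $\hbar=m=\omega=1$ and take $0<a\le\infty$. Atoms at positions ${\bf x}_i$, with distances $r_{ij}$, obey
\begin{equation}
H=\frac12\sum_{i=1}^N\left(-\nabla_i^2+x_i^2\right),\qquad
\lim_{r_{ij}\to0}\frac{\partial_{r_{ij}}(r_{ij}\Psi)}{r_{ij}\Psi}=-\frac1a .
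\label{eq:H}
\end{equation}

\subsection{Nodal Regions}

The H-LOCV wave function is a product of pair functions of the angles $\alpha_{ij}$, where $\sin\alpha_{ij}=r_{ij}/(\sqrt2\rho)$ and $\rho^2=N^{-1}\sum_{i<j}r_{ij}^2$. On resonance and at large $N$, each factor has its node at \cite{Sze}
\begin{equation}
\alpha_c=\frac{\pi}{2x_0}\left(\frac{2\pi}{27}\right)^{1/6}N^{-5/6}<0.4403\,N^{-5/6},
\label{eq:alphac}
\end{equation}
where $x_0=2.798\ldots$ solves $1+x\tan x=0$.

For $N\ge4$ this product is not normalizable. When three atoms lie within a small distance $s$, its square grows as $s^{-6}$, against a volume element $s^5ds$. The lowest-order cluster expansion misses this divergence because it gives each atom one close partner at a time. We build that restriction into the nodes instead.

Fix a node distance $b>0$. In a given configuration, pair the two closest atoms if they are less than $b$ apart, set them aside, and repeat. This produces a set $M$ of disjoint pairs, known as the stable matching \cite{Holroyd}. A pair $p$ has center ${\bf c}_p$ and length $r_p$. Put $s_i=r_p$ if atom $i$ belongs to $p$, and $s_i=b$ if it is unpaired. Apart from ties, the configurations that produce $M$ form the region
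\begin{equation}
\Omega_M(b):\quad r_p<b\ \text{ for }p\in M,\qquad r_{ij}>\min(s_i,s_j)\ \text{ for }(ij)\notin M .
\label{eq:region}
\end{equation}
Indeed, the procedure enforces these conditions. Conversely, they force the closest two atoms to be partners if they are within $b$, and one continues by induction.

The $\Omega_M(b)$ are our nodal regions. An isolated pair meets exactly one node, at distance $b$, and within a region only partners can touch. We call an unpaired atom or a pair an \emph{object}. The conditions (\ref{eq:region}) survive the removal of any object.

\subsection{Energy and Position of the Node}

In $\Omega_M(b)$ write $\Psi=\Phi/\prod_pr_p$, where $\Phi$ is real, Lipschitz, of bounded support, and zero outside the region. With $d\tau=\prod_pr_p^{-2}\,d^{3N}x$, integration by parts turns $\langle\Psi|H|\Psi\rangle$ into
\begin{equation}
{\cal E}[\Phi]=\frac12\sum_i\int d\tau\left(|\nabla_i\Phi|^2+x_i^2\Phi^2\right)
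-\frac{4\pi}{a}\sum_p\int d\tau_p\,\Phi^2\big|_{r_p=0}.
\label{eq:form}
\end{equation}
Here $d\tau_p$ omits the factor $d^3r_p/r_p^2$. The contact condition in Eq.~(\ref{eq:H}) is the natural boundary condition of this functional, so trial functions need not satisfy it. We call the gradient term the kinetic energy $T$.

Trial functions need not be symmetric either. Replacing $\Phi$ by its root mean square over the permutations that preserve $M$ cannot raise $T$, and leaves the other terms unchanged. Copying the result to the permuted regions gives a bosonic state.

The fixed-node energy and the energy of the gas are defined by
\begin{equation}
E_N(b,a)=\min_M\ \inf_{\int d\tau\,\Phi^2=1}{\cal E}[\Phi],\qquad
E_0(N,a)=\sup_{b>0}E_N(b,a).
\label{eq:maxmin}
\end{equation}
The supremum follows Courant's max-min characterization of an excited level: a misplaced node enlarges one region and lets the energy fall too low. For $N=2$, the energy of the outer region rises with $b$ and that of the inner region falls. They cross at the node of the second $s$-wave eigenfunction. Hence $E_0(2,a)$ is the exact gas-like level for every $a$.

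Let $E^{\rm hs}_N(b)$ be the energy of the unpaired region $\Omega_\emptyset(b)$, that is, of $N$ trapped hard spheres of diameter $b$. We use three elementary facts.

(i) $E_N(b,a)\le E_N^{\rm hs}(b)$. For $\lambda\ge1$, inclusion and dilation give
\begin{equation}
E_N^{\rm hs}(b)\le E_N^{\rm hs}(\lambda b)\le\lambda^2E_N^{\rm hs}(b).
\label{eq:dilate}
\end{equation}

(ii) The fully paired regions, with $\lfloor N/2\rfloor$ pairs, grow with $b$. A fully paired trial function for one $b$ therefore serves for all larger $b$.

(iii) Let $\epsilon(b,a)$ be the lowest eigenvalue of $-u''$ on $(0,b)$ with $u'(0)=-u(0)/a$ and $u(b)=0$. On resonance $\epsilon=\pi^2/4b^2$. Keeping only the radial and contact terms of each pair in Eq.~(\ref{eq:form}) gives
\begin{equation}
E_N(b,a)\ge\min_{0\le P\le N/2}\left[P\,\epsilon(b,a)+E^{\rm hs}_{N-2P}(b)\right].
\label{eq:reduce}
\end{equation}

\section{Trial Functions}

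\subsection{Normalized Insertion}

Following Dyson \cite{Dyson}, we add objects one at a time and correlate each only with the nearest earlier one. We also normalize each new factor separately. This removes the cross terms that would otherwise require a cluster expansion.

Let $\Phi_j(X)$ be a normalized state of $j$ objects, and let $y$ denote the coordinates of the next. Set
\begin{equation}
\Phi_{j+1}(X,y)=\Phi_j(X)\,\frac{\psi(y;X)}{\sqrt{Z(X)}},\qquad Z(X)=\int dy\,\psi^2 .
\end{equation}
The function $\hat\psi=\psi/\sqrt Z$ satisfies
\[
\int dy\,\hat\psi\,\nabla_X\hat\psi=0,\qquad
\int dy\,|\nabla_X\hat\psi|^2=\frac1Z\int dy\,|\nabla_X\psi|^2-\frac{|\nabla_XZ|^2}{4Z^2}.
\]
The distribution of $X$ is unchanged by the insertion, and
\begin{equation}
T[\Phi_{j+1}]\le T[\Phi_j]+\left\langle\frac1{2Z}\int dy\sum_i|\nabla_i\psi|^2\right\rangle_{\Phi_j},
\label{eq:insert}
\end{equation}
where the sum runs over all atoms, old and new.

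\subsection{Unpaired and Paired Gases}

Here we measure lengths in units of $b$ and work in a large cube with a boundary cutoff $\chi$. Let $f(t)=0$ for $t\le0$, $f(t)=2t-t^2$ for $0\le t\le1$, and $f(t)=1$ for $t\ge1$. Atoms and pairs are inserted with
\begin{align}
\psi({\bf x})&=\chi({\bf x})\min_if(|{\bf x}-{\bf x}_i|-1),\label{eq:atom}\\
\psi({\bf c},r)&=\chi({\bf c})\,u(r)\min_pf(|{\bf c}-{\bf c}_p|-r-r_p),\label{eq:pair}
\end{align}
where $u(r)=\sqrt2\cos(\pi r/2)$ for $r\le1$ and $u=0$ beyond.

The first choice builds a state in $\Omega_\emptyset$. In the second, atoms of different pairs $p,p'$ are farther apart than $(r_p+r_{p'})/2\ge\min(r_p,r_{p'})$. That state therefore lies in a fully paired region.

Let $n$ be the density of objects and $q=4\pi nb^3$. Appendix A shows that, for a large cube and $Bq<1$, the kinetic energy per object is at most
\begin{equation}
t(q)=\frac1{b^2q}\int_0^q\frac{Aq'\,dq'}{1-Bq'}=\frac A{b^2}\sum_{j\ge1}\frac{B^{j-1}q^j}{j+1},
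\label{eq:t}
\end{equation}
plus the internal energy $\pi^2/4b^2$ in the case of pairs. The constants are
\begin{equation}
(A,B)=\left(\tfrac{32}{15},\tfrac{118}{105}\right)\ \text{for atoms},\qquad
(A,B)=(2.786,\,0.5442)\ \text{for pairs}.
\label{eq:AB}
\end{equation}

\subsection{Filling the Trap}

Take $b\propto N^{-1/6}$ and $R\propto N^{1/6}$. We distribute $N_{\rm ob}=N$ atoms, or $N_{\rm ob}=\lfloor N/2\rfloor$ pairs, with density proportional to $\sqrt{1-x^2/R^2}$. This profile has $\langle x^2\rangle=R^2/2$, and its central value of $q$ is $q_0=16N_{\rm ob}b^3/\pi R^3$.

Cover the ball by cubes of side $\delta R$, separated by corridors of width $2b$. Fill each cube independently with the number of objects that the profile prescribes. The product state is admissible, and its kinetic energy is the sum over cubes. On its entire support, $\sum_ix_i^2=[1+O(\delta)]NR^2/2$. A leftover atom is placed outside the cloud at a cost $O(N^{1/3})$.

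Since $\delta R/b\to\infty$, Eq.~(\ref{eq:t}) applies in each cube. Letting $N\to\infty$ and then $\delta\to0$, the mean of $t$ over the cloud becomes
\begin{equation}
\bar t=\frac{Aq_0}{b^2}W(Bq_0),\qquad
W(z)=\sum_{j\ge1}\frac{z^{j-1}}{j+1}\,\frac{16}\pi\int_0^1dx\,x^2(1-x^2)^{(j+1)/2}.
\end{equation}
The first six integrals are $2/15$, $\pi/32$, $8/105$, $5\pi/256$, $16/315$, and $7\pi/512$. The coefficients decrease with $j$, so
\begin{equation}
W(z)\le0.3396+0.1667z+0.0971z^2+0.0625z^3+0.0432z^4+\frac{0.0313z^5}{1-z}.
\label{eq:W}
\end{equation}
To leading order in $N$, the two trial states thus obey
\begin{equation}
\frac{\cal E}N\le\bar t+\frac{R^2}4\quad\text{(unpaired)},\qquad
\frac{\cal E}N\le\frac{\bar t}2+\frac{\pi^2}{8b^2}+\frac{R^2}4\quad\text{(paired)}.
\label{eq:trial}
\end{equation}
Table~\ref{tab:trial} evaluates these bounds in the three cases we need.

\begin{table}[h]
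\caption{Upper bounds from Eqs.~(\ref{eq:W}) and (\ref{eq:trial}). The last four columns are energies per atom in units of $N^{1/3}$. Computed entries are rounded up.}
\label{tab:trial}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
State & $bN^{1/6}$ & $RN^{-1/6}$ & $q_0$ & $W$ & Correlation & Internal & Trap & Total\\
\hline\hline
1. Unpaired & 0.758 & 1.72 & 0.4360 & 0.4562 & 0.7386 & -- & 0.7396 & 1.479\\
2. Unpaired & 1.2 & 2.40 & 0.6367 & 0.5635 & 0.5316 & -- & 1.4400 & 1.972\\
3. Paired & 1.2 & 1.72 & 0.8648 & 0.4496 & 0.3762 & 0.8568 & 0.7396 & 1.973\\
\hline
\end{tabular}
\end{table}

\section{Properties of the Gas-Like State}

\subsection{General Features}

The functional (\ref{eq:form}) is nondecreasing in $a$. Hence $E_0(N,a)$ is nondecreasing too, and every upper bound obtained on resonance holds for all $a>0$.

Trial functions also constrain true eigenstates. Suppose that a real $\Psi$ solves Eq.~(\ref{eq:H}) with energy $E$, for any three-body boundary condition. Suppose also that $\Phi_\Psi=\Psi\prod_pr_p$ has no zero in an open subset of some $\Omega_M(b)$. For normalized $\Phi$ supported in that subset, integration by parts gives
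\begin{equation}
{\cal E}[\Phi]-E=\frac12\sum_i\int d\tau\,\Phi_\Psi^2\,|\nabla_i(\Phi/\Phi_\Psi)|^2\ge0 .
\label{eq:exact}
\end{equation}

\subsection{Limiting Cases}

\subsubsection{Small scattering length}

Put $L=1+(Na)^{1/5}$ and $\eta=a^2L^2$. In the Thomas-Fermi regime, $\eta$ is of the order of the central gas parameter $na^3$. Appendix B proves that, as $\eta\to0$,
\begin{equation}
E_0(N,a)=E_N^{\rm hs}(a)\,[1+O(\eta)],\qquad\text{uniformly in }N\ge2 .
\label{eq:dilute}
\end{equation}
Relative order $na^3$ is where the energy begins to depend on the shape of the potential \cite{Giorgini}. The max-min energy therefore shares all the universal terms of the hard-sphere gas, including the Lee-Huang-Yang correction. This is a many-body test of the definition (\ref{eq:maxmin}).

\subsubsection{Infinite scattering length}

Consider first the H-LOCV nodes themselves. On the support of state 1 of Table~\ref{tab:trial}, we have $r_{ij}\ge b$ and $\rho^2\le\sum_ix_i^2=[1+O(\delta)]NR^2/2$. For small $\delta$ and large $N$, every pair then satisfies
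\[
\sin\alpha_{ij}\ge[1-O(\delta)]\,\frac{0.758}{1.72}\,N^{-5/6}>0.4405\,N^{-5/6}.
\]
By Eq.~(\ref{eq:alphac}), state 1 lies inside the outer nodal region $\{\alpha_{ij}>\alpha_c\text{ for all }i<j\}$ of the H-LOCV function. The lowest energy of that region therefore obeys, for large $N$,
\begin{equation}
E_{\rm outer}/N<1.48\,N^{1/3}\hbar\omega .
\label{eq:same}
\end{equation}
This result uses neither the pairing rule nor the max-min principle.

Now let the node move. For $b\le1.2N^{-1/6}$, state 2 is admissible by fact (i). For $b\ge1.2N^{-1/6}$, state 3 is admissible by fact (ii). Thus $E_N(b,\infty)\le[1.973+o(1)]N^{4/3}$ for \emph{every} $b$.

In the other direction, Appendix C proves that $E_N(b,\infty)\ge1.026N^{4/3}-O(N)$ at $b=0.95N^{-1/6}$. It also proves that $E_0/N^{4/3}$ converges. Together these give our main result,
\begin{equation}
\lim_{N\to\infty}\frac{E_0(N,\infty)}{N^{4/3}\hbar\omega}=\gamma,\qquad1.02<\gamma<1.98 .
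\label{eq:main}
\end{equation}

By Eq.~(\ref{eq:exact}), the upper bounds carry over to exact eigenstates at large $N$. An eigenstate without zeros in the outer H-LOCV region has $E<1.48N^{4/3}$. An eigenstate without zeros in the unpaired and fully paired regions of some $b$ has $E<1.98N^{4/3}$. Neither can have the energy (\ref{eq:hlocv}).

The two-body contact is $C_2=-8\pi\,\partial E_0/\partial(1/a)$ \cite{Smith}. On resonance we take this to mean $8\pi\limsup_{a\to\infty}a[E_0(N,\infty)-E_0(N,a)]$. Appendix C shows that $0\le C_2\le8\pi\sqrt{NE_0}$ for every $N$. For large $N$, therefore,
\begin{equation}
C_2/N<35.4\,N^{1/6}\sqrt{m\omega/\hbar}.
\label{eq:contact}
\end{equation}
This establishes the power of $N$ in Eq.~(\ref{eq:hlocv}) as an upper bound. It is compatible with the H-LOCV coefficient and does not sharpen it.

The same inequalities apply to atoms of density $n$ in a large cube. Write $E_0/N=\xi\,\hbar^2n^{2/3}/2m$. At $b=0.37n^{-1/3}$, Eq.~(\ref{eq:t}) gives at most $10.49n^{2/3}$ per atom for the unpaired state, and at most $10.85n^{2/3}$ for the paired state, including its internal energy. With the lower bound of Appendix C, every thermodynamic limit point satisfies
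\begin{equation}
6.0<\xi\le21.7 .
\label{eq:uniform}
\end{equation}

Table~\ref{tab:compare} compares these bounds with earlier estimates. Both LOCV values lie outside the proven intervals. The Monte Carlo and renormalized-interaction values lie inside.

\begin{table}[h]
\caption{Energy of the resonant gas. Earlier values are quoted from the compilation in Ref.~\cite{Sze}. Entries in parentheses are converted from the uniform gas by the local-density formula $E/N=0.4514\sqrt\xi\,N^{1/3}\hbar\omega$.}
\label{tab:compare}
\begin{tabular}{|l|c|c|}
\hline
Method & Uniform gas, $\xi$ & Trap, $E/(N^{4/3}\hbar\omega)$\\
\hline\hline
Renormalization group \cite{Lee} & 6.0 & (1.11)\\
Renormalized interaction \cite{Ding} & -- & 1.205\\
Condensate amplitude variation \cite{Song} & 7.29 & (1.22)\\
Monte Carlo, prescribed node \cite{Rossi} & 10.63 & (1.47)\\
Renormalization group \cite{Stoof} & 12.94 & (1.62)\\
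LOCV \cite{Cowell} & 26.66 & (2.33)\\
H-LOCV \cite{Sze} & -- & 2.52\\
\hline
This work, H-LOCV nodes & -- & below 1.48\\
This work, max-min node & 6.0 to 21.7 & 1.02 to 1.98\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

The single-node picture of a resonant BEC can be made into a well-posed variational problem. Its energy is exact for two atoms, has the universal dilute limit, and on resonance approaches $\gamma N^{4/3}\hbar\omega$ with $1.02<\gamma<1.98$. The H-LOCV method finds the right power of $N$, but no position of the node supports its coefficient. Three questions remain open.

1) The value of $\gamma$. Within each region the lowest state has one sign, so diffusion Monte Carlo could evaluate Eq.~(\ref{eq:maxmin}) without a sign problem. It could also determine the contact, for which we have no positive lower bound.

2) The pairing rule. The value of $\gamma$ may depend on how encounters of three atoms are resolved, although our bounds use little of the rule. The lower bound needs only that partners are within $b$, that unpaired atoms are $b$ apart, and that only partners touch. The upper bound needs only that states 2 and 3 are admissible.

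3) The lifetime. Fixed nodes remove the coupling to Efimov clusters. We have not shown that the unconstrained Hamiltonian has an eigenstate or a narrow resonance at $E_0$.

\appendix

\section{Kinetic Energy of the Trial Functions}

Set $b=1$ and consider a cube of side $S$ and volume $V=S^3$, containing $O(V)$ objects. Let $\chi$ rise linearly from 0 to 1 across a boundary layer of width $\sqrt S$. Since $f$ and $f'$ are bounded, this layer changes each integral below by $o(V)$, uniformly in the earlier coordinates.

For a core of radius $\sigma$, define
\begin{align}
{\cal A}(\sigma)&=\int_0^\infty ds\,s^2f'(s-\sigma)^2=\tfrac43\sigma^2+\tfrac23\sigma+\tfrac2{15},\\
{\cal B}(\sigma)&=\int_0^\infty ds\,s^2[1-f(s-\sigma)^2]=\tfrac13\sigma^3+\tfrac7{15}\sigma^2+\tfrac4{15}\sigma+\tfrac2{35}.
\end{align}
Let $F=\min_if_i$ be the minimum in Eq.~(\ref{eq:atom}) or (\ref{eq:pair}). Almost everywhere, only one $f_i$ contributes to its gradients. Also $1-F^2\le\sum_i(1-f_i^2)$.

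\emph{Atoms.} The new atom and its nearest predecessor each contribute $f'^2/2$. With $j$ atoms present, the increment in Eq.~(\ref{eq:insert}) is at most
\begin{equation}
\frac{4\pi j{\cal A}(1)+o(V)}{V-4\pi j{\cal B}(1)-o(V)},
\end{equation}
whatever their positions. Summing over $j$ gives Eq.~(\ref{eq:t}), with $A={\cal A}(1)=32/15$ and $B={\cal B}(1)=118/105$.

\emph{Pairs.} The trial function does not depend on the orientation of any pair. The measure for a pair is then $d^3c\,dr$ up to a constant, and its kinetic term is $\frac14|\nabla_c\Phi|^2+|\partial_r\Phi|^2$. Because $u'(0)=u(1)=0$,
\[
\int dr\,|\partial_r(uF)|^2=\frac{\pi^2}4\int dr\,u^2F^2+\int dr\,u^2|\partial_rF|^2 .
\]
The derivatives of $F$ in ${\bf c}$, ${\bf c}_p$, $r$, and $r_p$ contribute $(\frac14+\frac14+1+1)f'^2$. Put $\bar{\cal A}(r')=\int dr\,u(r)^2{\cal A}(r+r')$, and define $\bar{\cal B}$ likewise. The increment is at most
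\begin{equation}
\frac{\pi^2}4+\frac{\frac52\,4\pi\sum_{p\le j}\bar{\cal A}(r_p)+o(V)}{V-4\pi\sum_{p\le j}\bar{\cal B}(r_p)-o(V)} .
\label{eq:incr}
\end{equation}

It remains to control the two sums. Let $\langle{\cal A}\rangle=\int dr\,u^2\bar{\cal A}$ and $\langle{\cal B}\rangle=\int dr\,u^2\bar{\cal B}$. Given the earlier pairs, the probability density of the new length is $u(r)^2$ times a nonincreasing function of $r$. Since $\bar{\cal A}$ and $\bar{\cal B}$ are increasing, their conditional means are at most $\langle{\cal A}\rangle$ and $\langle{\cal B}\rangle$.

The partial sums of $\bar{\cal A}(r_p)-\langle{\cal A}\rangle$ and of $\bar{\cal B}(r_p)-\langle{\cal B}\rangle$ are thus supermartingales with bounded steps. Fix a small $\zeta>0$, and stop the construction if either sum exceeds $2\zeta V$. Let $Y$ be the largest value that either sum reaches. Azuma's inequality \cite{Azuma} bounds the probability that $Y>\zeta V$ by $2e^{-c\zeta^2V}$, with $c>0$ independent of $V$.

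Until the construction stops, the denominator in Eq.~(\ref{eq:incr}) is a positive fraction of $V$, because $Bq<1$. The argument for Eq.~(\ref{eq:insert}) holds at each fixed $X$. It can therefore be iterated on the configurations that have not stopped.

Finally, multiply the state by a cutoff that falls linearly from 1 at $Y=\zeta V$ to 0 at $Y=2\zeta V$. Since $|\nabla Y|^2=O(V)$, the squared gradient of the cutoff is $O(1/\zeta^2V)$. The norm of the resulting state tends to 1. Letting $V\to\infty$ and then $\zeta\to0$ gives Eq.~(\ref{eq:t}), with $A=\frac52\langle{\cal A}\rangle$ and $B=\langle{\cal B}\rangle$.

The first three moments of $u^2=1+\cos\pi r$ are
\[
\frac12-\frac2{\pi^2},\qquad\frac13-\frac2{\pi^2},\qquad\frac14-\frac3{\pi^2}+\frac{12}{\pi^4}.
\]
Those of $\sigma=r+r'$ are then $0.59472$, $0.43823$, and $0.37163$. This gives $\frac52\langle{\cal A}\rangle<2.786$ and $\langle{\cal B}\rangle<0.5442$, as used in Eq.~(\ref{eq:AB}).

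\section{Weak Interaction}

Let $b\le a$ and $j<N$. Insert an atom into an arbitrary state of $j$ trapped hard spheres, using Eq.~(\ref{eq:atom}) with a cutoff that falls from 1 at $x=L$ to 0 at $x=2L$. Since $Nb^3\le\eta L^3$, we have $Z\ge L^3$ for small $\eta$. The gradient integral is $O(L+Nb)$, where $Nb\le L^5$. The added trap energy is at most $2L^2$. Hence, with an absolute constant $K$,
\begin{equation}
E^{\rm hs}_{j+1}(b)-E^{\rm hs}_j(b)\le KL^2,\qquad E^{\rm hs}_N(a)\le KNL^2 .
\label{eq:mu}
\end{equation}

For the lower bound, choose $k^2=2KL^2$ and $b=k^{-1}\arctan(ka)$, so that $a\ge b\ge a(1-2K\eta/3)$. The nodeless function $\sin k(b-r)$ shows that $\epsilon(b,a)=k^2$. By Eq.~(\ref{eq:mu}), the minimum in Eq.~(\ref{eq:reduce}) is attained at $P=0$. Therefore
\[
E_0\ge E_N^{\rm hs}(b)\ge(b/a)^2E_N^{\rm hs}(a).
\]

For the upper bound, put $\ell=a(1+K'\eta)$, where $K'$ is a large constant and $\eta$ is small enough that $\ell\le2a$. If $b\le\ell$, fact (i) gives $E_N(b,a)\le(\ell/a)^2E_N^{\rm hs}(a)$.

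If $b>\ell$, use $\lfloor N/2\rfloor\ge N/3$ pairs with internal function $(\ell-r)_+$. Each has internal energy at most
\[
-\frac{3(\ell-a)}{a\ell^2}+\frac{\ell^2}4\le-\frac34K'L^2+a^2 .
\]
Put their centers, and any leftover atom, in the ground state of hard spheres of diameter $4a$. This state is fully paired. Allowing for the doubled mass of a pair, the centers contribute at most $2E_N^{\rm hs}(4a)\le32KNL^2$. For $K'$ large the total is negative, so these values of $b$ do not affect the supremum. This proves Eq.~(\ref{eq:dilute}).

\section{Resonant Interaction}

\subsection{Lower bound}

As in Dyson's lower bound \cite{Dyson}, we move one atom while the others are frozen. The tool is Barta's method of positive supersolutions \cite{Barta}. For $\kappa>0$ define
\[
G(r)=\frac{e^{-\kappa r}}{4\pi r},\qquad h(r)=[G(r)-G(b)]_+ .
\]
Since $-G'(r)\le1/4\pi r^2$, we have $\int d^3r\,h\le b^2/6$.

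We claim that, for any number of hard spheres of diameter $b$ and any bounded $\varphi\ge0$ of compact support,
\begin{equation}
T\ge\Big\langle\sum_i\Big[\varphi({\bf x}_i)-\frac{\kappa^2}2-\frac12(h*\varphi^2)({\bf x}_i)\Big]\Big\rangle-\frac{G(b)}2\int d^3y\,\varphi^2 .
\label{eq:green}
\end{equation}

Let $D_j$ be the closed ball of radius $b$ about ${\bf x}_j$. Let $G_i$ be the Dirichlet Green function of $-\nabla^2+\kappa^2$ outside $\bigcup_{j\ne i}D_j$, extended by zero. It is symmetric and satisfies $0\le G_i\le G$. Put $g_i=G_i\varphi^2$, a function that is determined by the atoms other than $i$.

As a function of ${\bf x}_i$, the state $\Phi$ vanishes on the other balls. Multiply $(-\nabla^2+\kappa^2)g_i=\varphi^2$ by $\Phi^2/(g_i+\delta)$, with $\delta>0$, integrate by parts, and complete the square. This gives
\begin{equation}
\int d^3x_i\left(|\nabla_i\Phi|^2+\kappa^2\Phi^2\right)\ge\int d^3x_i\,\frac{\varphi^2\Phi^2}{g_i+\delta}
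\ge\int d^3x_i\,(2\varphi-g_i-\delta)\Phi^2 .
\label{eq:barta}
\end{equation}

Next write $\sum_ig_i({\bf x}_i)=\int d^3y\,\varphi^2Q$, where $Q({\bf y})=\sum_iG_i({\bf y},{\bf x}_i)$. For ${\bf y}\in D_j$, only the term $i=j$ can be nonzero, so
\[
Q({\bf y})\le G(|{\bf y}-{\bf x}_j|)=G(b)+h(|{\bf y}-{\bf x}_j|).
\]
Outside all the balls, $\nabla^2Q=\kappa^2Q\ge0$. Moreover $Q$ vanishes at infinity and is at most $G(b)$ on the boundary. The maximum principle gives $Q\le G(b)$ throughout this exterior region. Hence
\begin{equation}
\sum_ig_i({\bf x}_i)\le G(b)\int d^3y\,\varphi^2+\sum_j(h*\varphi^2)({\bf x}_j).
\end{equation}
Summing Eq.~(\ref{eq:barta}) over $i$, integrating over the remaining coordinates, and letting $\delta\to0$ proves Eq.~(\ref{eq:green}).

Now take $b\propto N^{-1/6}$ and choose
\[
\mu=\frac{\pi^2}{8b^2},\qquad\kappa=\frac1{3b},\qquad v_0=\mu+\frac{\kappa^2}2,\qquad
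v=\Big(v_0-\frac{x^2}2\Big)_+,\qquad\varphi=v+\frac{v^2}{7v_0}.
\]
Over a distance $b$, the function $\varphi$ changes by $O(1)$. Therefore $\frac12h*\varphi^2\le b^2\varphi^2/12+O(1)$. Since $v_0b^2<1.2893$ and $\varphi\le8v/7$,
\[
\frac{b^2\varphi^2}{12}\le0.141\,\frac{v^2}{v_0}\le\frac{v^2}{7v_0}.
\]
The bracket in Eq.~(\ref{eq:green}), together with the trap energy, is thus at least
\[
v-\frac{\kappa^2}2+\frac{x^2}2-O(1)\ge\mu-O(1)
\]
for each unpaired atom. Each paired atom contributes $\epsilon/2=\mu$ in Eq.~(\ref{eq:reduce}).

The last term of Eq.~(\ref{eq:green}) is
\[
\frac{G(b)}2\int d^3y\,\varphi^2=\frac{8\sqrt2}{105}\,e^{-1/3}\Big(1+\frac4{21}+\frac{16}{1617}\Big)\frac{v_0^{7/2}}b<\frac{0.2256}{b^8}.
\]
Whatever the number of pairs, then,
\begin{equation}
E_N(b,\infty)\ge\frac{\pi^2N}{8b^2}-\frac{0.2256}{b^8}-O(N).
\end{equation}
At $b=0.95N^{-1/6}$, the coefficient of $N^{4/3}$ exceeds $1.3669-0.3401>1.026$.

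For the uniform gas, take $\kappa=1/2b$ and $\varphi=1.563/b^2$ inside the cube. The bracket in Eq.~(\ref{eq:green}) is again at least $\mu$, so $E_N/N\ge\pi^2/8b^2-0.059/nb^5$. At $b=0.5n^{-1/3}$ this exceeds $3.04n^{2/3}$, which gives the lower bound in Eq.~(\ref{eq:uniform}).

\subsection{Existence of the limit}

Measure lengths in units of $N^{-1/6}$. Then $e_N(\beta)=N^{-4/3}E_N(\beta N^{-1/6},\infty)$ is the lowest energy per atom for node distance $\beta$ in the potential $\frac12N^{-2/3}y^2$. For large $N$ it is below 2 for all $\beta$. We show that a good state of $N_0$ atoms can be copied to make a good state of $N\gg N_0$ atoms.

Fix $\beta_0$, and first let $\beta\le\beta_0$. Take a near-minimizer for $N_0$ atoms. Localize the center of each object with a quadratic partition of unity \cite{Cycon}, using cubes of side $S+w$ centered at ${\bf z}\in S\mathbb Z^3$. Choose $S=N_0^{1/6}$ and $w=N_0^{1/12}$. The cost is $O(w^{-2})$ per atom, so some assignment of objects to cubes has energy per atom at most $e_{N_0}(\beta)+o(1)$.

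Let $n_{\bf z}$ be the number of atoms assigned to cube ${\bf z}$, and let $T_{\bf z}$ be the lowest kinetic energy of its objects alone. Freeze the other cubes in turn, and replace positions by cube centers in the trap energy. This gives
\begin{equation}
\frac1{N_0}\sum_{\bf z}\Big(T_{\bf z}+\tfrac12N_0^{-2/3}n_{\bf z}z^2\Big)\le e_{N_0}(\beta)+o(1).
\label{eq:boxes}
\end{equation}
The error tends to zero as $N_0\to\infty$, uniformly for $\beta\le\beta_0$.

Put $\theta=1+(w+2\beta_0)/S$. For an integer $J$, place independent copies of cube ${\bf z}$ at the points $\theta(J{\bf z}+S{\bf j})$, with ${\bf j}\in\{0,\dots,J-1\}^3$. Atoms in different copies are more than $\beta_0$ apart. The product is therefore an admissible state of $N=J^3N_0$ atoms. The factor $J^2$ in the squared positions cancels against $N^{-2/3}=J^{-2}N_0^{-2/3}$. By Eq.~(\ref{eq:boxes}), the energy per atom is again at most $e_{N_0}(\beta)+o(1)$.

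For other large $N$, round $J$ up and delete the surplus objects. This cannot raise the energy, since all terms are nonnegative on resonance. If parity requires it, add one atom outside the cloud. The cost of these adjustments per atom vanishes as $N\to\infty$.

For $\beta>\beta_0$, start from the state at $\beta_0$. Its $U$ unpaired atoms are mutually $\beta_0$ apart. By volume counting, their trap energy is at least $c\beta_0^2(U-1)_+^{5/3}N_0^{-2/3}$, with an absolute $c>0$. Thus $U\le1+C\beta_0^{-6/5}N_0$.

Discard these atoms before copying. This raises the energy per atom by at most a factor $(1-U/N_0)^{-5/3}$. The resulting state is fully paired, so by fact (ii) it serves for every $\beta\ge\beta_0$. Combining the two cases, for large $\beta_0$,
\begin{equation}
\limsup_{N\to\infty}\ \sup_\beta e_N(\beta)\le\big[1+O(\beta_0^{-6/5})\big]\liminf_{N_0\to\infty}\ \sup_\beta e_{N_0}(\beta).
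\end{equation}
Letting $\beta_0\to\infty$ proves that the limit in Eq.~(\ref{eq:main}) exists.

\subsection{Contact}

Along the radial coordinate of any pair, and for $0<\delta<1$,
\[
\frac{\Phi(0)^2}a\le\frac2a\int dr\,|\Phi\,\partial_r\Phi|\le\delta\int dr\,|\partial_r\Phi|^2+\frac1{\delta a^2}\int dr\,\Phi^2 .
\]
There are at most $N/2$ pairs, and they are disjoint. Hence
\[
{\cal E}\ge(1-\delta)T+V_{\rm trap}-\frac N{2\delta a^2}.
\]
Rescaling all lengths by $(1-\delta)^{1/4}$ turns the first two terms into $\sqrt{1-\delta}$ times the resonant functional. The supremum over $b$ absorbs the change of $b$, so
\begin{equation}
E_0(N,a)\ge\sqrt{1-\delta}\,E_0(N,\infty)-\frac N{2\delta a^2}.
\end{equation}
The choice $\delta=a^{-1}\sqrt{N/E_0(N,\infty)}$ gives
\[
0\le E_0(N,\infty)-E_0(N,a)\le\frac{\sqrt{NE_0(N,\infty)}}a+O(a^{-2}).
\]
With Eq.~(\ref{eq:main}), this yields Eq.~(\ref{eq:contact}).

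\end{document}
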